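\documentclass[12pt,letterpaper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{A universal entropy for light-sheets in three dimensions, and the range of validity of the interacting Bousso bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
In an interacting conformal field theory, the vacuum-subtracted entropy of a light-sheet is defined by a limit of spacelike slabs. For flat slabs, Bousso, Casini, Fisher and Maldacena found $\Delta S=2\pi\int g(x^+)\langle T_{++}\rangle$, with a theory-dependent weight $g$. They argued that $|g'|\le1$, which gives the Bousso bound. They left open whether $g$ is concave, which would give a stronger, monotonic bound. We show that the weight depends on how the light-sheet is approached. In three spacetime dimensions we construct slabs for which it equals $x^+(1-x^+)$ in every theory to which their formula applies, assuming that their operator product expansion remains local for curved edges. This gives the entropy exactly in terms of areas, and it proves the bound and its monotonicity between arbitrary smooth cuts.

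We also show that a choice of slabs cannot be avoided. In theories with an Einstein gravity dual, in every $d\ge3$, a ripple of arbitrarily small relative amplitude on one edge makes the limiting entropy violate the bound. This exposes a gap in the earlier general argument. Finally, we compute $g$ for flat slabs in Gauss-Bonnet holography. There, concavity and the bound hold if and only if $\lambda\le5/36$.
}

\begin{document}
\maketitle

\section{Introduction}

Bousso, Casini, Fisher and Maldacena (BCFM) gave a field-theoretic form to the covariant entropy bound~\cite{CEB,FMW},
\be
\Delta S\le\frac{\Delta A}{4G}\,,\qquad \Delta A=A_i-A_f\,,
\label{bound}
\ee
for light-sheets whose area decreases from $A_i$ to $A_f$ at first order in $G$. Here $\Delta S$ is the von Neumann entropy of a state on the light-sheet minus that of the vacuum, and $\hbar=1$. For free fields, they proved the bound. They also showed that $\Delta A/4G-\Delta S$ cannot decrease when the light-sheet is prolonged~\cite{BCFM1}. We call this stronger property monotonicity.

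For interacting theories in $d>2$ spacetime dimensions, the entropy has to be defined by a limit. With $ds^2=-dx^+dx^-+dy^2$, consider the flat slab with edges at $(x^+,x^-)=(0,0)$ and $(1,-\epsilon)$. From the operator product expansion of the replica defects, BCFM found that as $\epsilon\to0$~\cite{BCFM2}
\be
\Delta S=\Delta K=2\pi\int d^{d-2}y\int_0^1dx^+\,g(x^+)\,\langle T_{++}\rangle\,,
\label{flat}
\ee
where $\Delta K$ is the vacuum-subtracted modular energy. The free-field modular energy has this form with $g=x^+(1-x^+)$. In an interacting theory $g$ is different, and it was computed only for theories dual to Einstein gravity. The bound follows if $|g'|\le1$, and monotonicity follows if $g''\le0$. BCFM argued for the first inequality from strong subadditivity and posed the second as an open problem.

Much has been learned since about regions bounded by a single cut of a null surface. Their modular Hamiltonians are known~\cite{CTT}, and the quantum null energy condition has been proved~\cite{BFKW,CF,Faulkner}. That condition is the weak-gravity input to a different quantum Bousso bound~\cite{ST,QFC}, which involves exterior entropies and a quantum-corrected expansion. These results do not determine the entropy between two cuts. Eq.~\eqref{flat} remains the tool for that purpose~\cite{Asymptotic,FR}, and we know of no later work that fixes $g$ or decides its concavity.

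In this paper, we use the freedom to approach the same light-sheet through slabs that are not flat. We obtain three results.

First, in $d=3$ the unknown function can be eliminated. We construct finely pleated slabs that converge to the light-sheet between any two smooth cuts $a(y)<x^+<b(y)$ of a null plane, and for which
\be
\Delta S=\Delta K=2\pi\int dy\int_a^b dx^+\,\frac{(x^+-a)(b-x^+)}{b-a}\,\langle T_{++}\rangle\,.
\label{universal}
\ee
The weight does not depend on the theory. Einstein's equation then gives
\be
\frac{\Delta A}{4G}-\Delta S=\frac{A_i-\bar A}{2G}\,,
\label{exact}
\ee
where $\bar A$ is the area averaged along the light-sheet. Both the bound and monotonicity follow. We use no inequality on $g$. We do use the physical assumptions behind Eq.~\eqref{flat}, applied to curved edges, and we list them in Sec.~\ref{sec-curved}.

Second, the bound is false if the slabs are left unspecified. In any theory with an Einstein gravity dual, for any $d\ge3$, we find slabs with one slightly rippled edge whose limiting entropy violates Eq.~\eqref{bound} in a state of positive null energy. The general argument of Ref.~\cite{BCFM2} would exclude this example, and we identify the step that fails.

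Third, we compute $g$ for flat slabs in theories dual to Gauss-Bonnet gravity. The bound and monotonicity hold precisely for couplings $\lambda\le5/36$. In $d=4$ this covers all couplings allowed by positivity of the energy flux. In $d=5$ and $d=6$ it does not.

We do not obtain a theory-independent proof of the bound for $d>3$. In view of the second result, that problem should be regarded as open.

\paragraph{Outline} Sections~\ref{sec-curved} and \ref{sec-proof} contain the proof in three dimensions. We first find the entropy of a curved null interval, and then use it to derive Eqs.~\eqref{universal} and \eqref{exact}. Sections~\ref{sec-ripple} and \ref{sec-gb} contain the two holographic computations, which do not rely on the assumptions of Sec.~\ref{sec-curved}. Appendix~\ref{app} checks the first of them by another method. In Sec.~\ref{sec-why} we explain why strong subadditivity does not give the claimed constraint on the weight. We conclude in Sec.~\ref{sec-conclusions}.

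\section{Entropies for Curved Null Intervals in Three Dimensions}
\label{sec-curved}

In this section, we extend Eq.~\eqref{flat} to curved null surfaces in $d=3$. We consider the same theories as Ref.~\cite{BCFM2}: interacting conformal field theories with a single stress tensor and no neutral scalar of dimension $\le d-2$. We take three properties from that paper as our assumptions.
\begin{enumerate}
\item[(i)] Eq.~\eqref{flat} holds for flat slabs.
\item[(ii)] The function $g$ is continuous and has the Rindler form at its endpoints: $g(0)=0$, $g'(0)=1$ and $g(1-x)=g(x)$.
\item[(iii)] The expansion of the two defects is local in the transverse direction. As $\epsilon\to0$, $\Delta S$ and $\Delta K$ become integrals over null generators. The operator and coefficient on each generator depend, continuously, only on the shape of the edges within a transverse distance of order $\sqrt\epsilon$, the proper width of the slab.
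\end{enumerate}
In Ref.~\cite{BCFM2}, locality is obtained by integrating out modes whose mass is of order the inverse width, and it is applied to straight edges. We apply it to smooth curved edges, which are held fixed as $\epsilon\to0$. The corresponding Euclidean effective theory for curved defects is developed in Ref.~\cite{KRS}. We consider states in which $\langle T_{\mu\nu}\rangle$ is continuous and decays integrably in $y$.

It is useful to express (ii) through the ratio
\be
r(x)=\frac{g(x)}{x(1-x)}\,.
\label{ratio}
\ee
This function is continuous on $[0,1]$, and $r(0)=r(1)=1$.

Take a curve $x^-=\varphi(y)$ in the plane $x^+=0$, and let $\xi=\varphi'/2$. The orthogonal light-rays, labeled by $\sigma$, are
\be
x^+=x\,,\qquad x^-=\varphi(\sigma)+x\,\xi(\sigma)^2\,,\qquad y=\sigma+x\,\xi(\sigma)\,,\qquad 0\le x\le1\,.
\label{rays}
\ee
Their tangent $\ell=\partial_++\xi^2\partial_-+\xi\partial_y$ is null and orthogonal to $\partial_\sigma$. The cross-section of a narrow bundle of rays is $J\,d\sigma$, where
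\be
J=1-x+qx\,,\qquad q(\sigma)=1+\xi'(\sigma)\,.
\ee
We require $q$ to be bounded below by a positive constant. Then there are no caustics, and the null surface is a graph $x^-=F(x^+,y)$ with $4\partial_+F+(\partial_yF)^2=0$. The slab $x^-=F-\epsilon x^+$ is spacelike, since its normal has squared norm $-4\epsilon$. We want its entropy as $\epsilon\to0$.

Choose one generator. A translation and a null rotation place it along the $x^+$ axis, and then
\be
F=\frac{\kappa\,y^2}{J}+O(y^3)\,,\qquad \kappa=q-1\,,\qquad J=1+\kappa x^+\,.
\label{osculate}
\ee
Now rescale by a boost and a dilatation,
\be
x^+\to x^+\,,\qquad x^-\to\epsilon\,x^-\,,\qquad y\to\sqrt\epsilon\,y\,.
\label{zoom}
\ee
This leaves $dx^+d^{d-2}y\,T_{++}$ invariant and sets the thickness of the slab to one. It preserves the quadratic term in Eq.~\eqref{osculate} and multiplies the remainder by $\sqrt\epsilon$. By (iii), we may therefore drop the remainder. What is left is a slab along a light cone. This step is special to $d=3$, where a null congruence has no shear.

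A light cone is conformal to a null plane. We use a translate of the map in Ref.~\cite{HM},
\be
\tilde x^+=\frac{x^+}{J}\,,\qquad \tilde x^-=x^--\frac{\kappa y^2}{J}\,,\qquad \tilde y=\frac yJ\,,\qquad d\tilde s^2=\frac{ds^2}{J^2}\,,
\ee
which is regular for $0\le x^+\le1$. It sends the edges to $(\tilde x^+,\tilde x^-)=(0,0)$ and $(1/q,-\epsilon)$. The image is a flat slab of length $1/q$, whose weight is $q^{-1}g(q\tilde x^+)$ by (i).

The quantities $\Delta S$ and $\Delta K$ are unchanged when the region and the state are transformed together. We have $\tilde T_{\mu\nu}=JT_{\mu\nu}$, $\tilde\partial_+=J^2\ell$ and $d\tilde x^+d\tilde y=J^{-3}dx^+dy$. Hence
\be
d\tilde x^+d\tilde y\,\tilde T_{++}=J^2\,dx^+dy\,T_{\ell\ell}\,,
\ee
and the weight on the original generator is
\be
\frac{J^2}{q}\,g(f)=x(1-x)\,r(f)\,,\qquad f\equiv\frac{qx}{J}\,,\qquad 1-f=\frac{1-x}{J}\,.
\label{mobius}
\ee
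Summing over generators, we find the entropy of the curved null interval:
\be
\Delta S=\Delta K=2\pi\int d\sigma\int_0^1dx\;J\,x(1-x)\,r(f)\,\langle T_{\ell\ell}\rangle\,.
\label{curved}
\ee

Suppose that a bundle nearly focuses at one of its ends, so that $q\to0$ or $q\to\infty$. Then $f\to0$ or $f\to1$ at every interior point, and only the endpoint values of $r$ matter. The weight becomes $x(1-x)$. This agrees with the exact modular Hamiltonian for a cut of a light cone, found by Casini, Test\'e and Torroba~\cite{CTT}.

\section{A Universal Weight and Proof of the Bound}
\label{sec-proof}

We now approximate the planar light-sheet by null surfaces made almost entirely of such bundles. Projected to the $(x^+,y)$ plane, a focusing bundle is a thin triangle. Triangles with their apex at $x^+=0$ can alternate with triangles with their apex at $x^+=1$, and together they fill the strip.\footnote{The use of fine oscillations to change the limit of a functional is standard in the calculus of variations; see, e.g., Ref.~\cite{Ball}.}

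A smooth version of this pleated surface is given by
\be
\varphi(\sigma)=-4\delta^2\sum_{m\ge1}\frac{\nu^m}{m^2}\cos\frac{m\sigma}{\delta}\,,\qquad
q(\sigma)=\frac{1-\nu^2}{1-2\nu\cos(\sigma/\delta)+\nu^2}\,,
\label{pleat}
\ee
with $0<\nu<1$. The parameter $\delta$ sets the width of the pleats, and $\nu$ sets their sharpness. We take the limits in the order
\be
\epsilon\to0\,,\qquad\text{then}\quad\delta\to0\,,\qquad\text{then}\quad\nu\to1\,.
\label{order}
\ee

The first limit is Eq.~\eqref{curved}. In the second, $\varphi=O(\delta^2)$ and $\xi=O(\delta)$. The surface and its tangent planes converge uniformly to those of the planar light-sheet, and $T_{\ell\ell}\to T_{++}$. The periodic factor in Eq.~\eqref{curved} is replaced by its mean over one period, which we denote by $\langle\cdot\rangle_\sigma$. We obtain Eq.~\eqref{flat} with a new weight,
\be
g_\nu(x)=x(1-x)\,\big\langle J\,r(f)\big\rangle_\sigma\,.
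\label{gnu}
\ee

To take the last limit, we need three averages. Since $\langle q\rangle_\sigma=1$,
\be
\langle J\rangle_\sigma=1\,,\qquad \langle Jf\rangle_\sigma=x\,.
\ee
The mean of $1/(P-Q\cos s)$ is $1/\sqrt{P^2-Q^2}$, and so
\be
\big\langle Jf(1-f)\big\rangle_\sigma=x(1-x)\Big\langle\frac qJ\Big\rangle_\sigma
=x(1-x)\sqrt{\frac{1-\nu^2}{1-\nu^2(1-2x)^2}}\,.
\label{moment}
\ee
Thus $J$ defines a probability distribution for $f\in[0,1]$, with mean $x$. By Eq.~\eqref{moment}, it concentrates on $f=0$ and $f=1$ as $\nu\to1$. Since $r$ is continuous and equals one at both points,
\be
\lim_{\nu\to1}g_\nu(x)=x(1-x)\,.
\label{limit}
\ee
The functions $g_\nu$ are uniformly bounded, so this limit can be taken inside the integral. This proves Eq.~\eqref{universal} for straight cuts.

Eq.~\eqref{limit} also shows that $x(1-x)$ is the only weight obeying (ii) that is unchanged by pleating. In any theory with a different $g$, the null limit depends on the slabs. For example, an Einstein gravity dual has $g(1/2)\approx0.278$ in $d=3$~\cite{BCFM2}.

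\subsubsection*{The case of general cuts}

Let $a(y)<b(y)$ be smooth, and for simplicity constant at large $|y|$. Set $L=b-a$, and let $\xi_0=\varphi'/2$ be the slope defined by Eq.~\eqref{pleat}. We replace Eq.~\eqref{rays} by
\be
x^+=a+xL\,,\qquad x^-=\hat\varphi+xL\xi^2\,,\qquad y=\sigma+xL\xi\,,
\ee
where all functions are evaluated at $\sigma$, and
\be
\xi=\xi_0/L\,,\qquad \hat\varphi'=2\xi-a'\xi^2\,.
\ee
The last equation is the condition $\ell\cdot\partial_\sigma=0$, so the surface is null. The cross-section of a bundle is
\be
1-a'\xi+xL\xi'=1-x+qx+O(\delta)\,.
\ee
The tilt of the edges in the $x^+$ direction disappears under the rescaling~\eqref{zoom}. Each generator therefore carries $L$ times the weight~\eqref{mobius}, with an $O(\delta)$ change in $q$. The limits proceed as before and give Eq.~\eqref{universal}.

\subsubsection*{The bound and monotonicity}

We now couple the theory to Einstein gravity. At first order in $G$, the expansion of the light-sheet obeys $\partial_+\theta=-8\pi G\langle T_{++}\rangle$, and $\Delta A=-\int dy\,dx^+\,\theta$. For any weight $w$ that vanishes on the two cuts, an integration by parts gives
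\be
\frac{\Delta A}{4G}-2\pi\int dy\,dx^+\,w\,\langle T_{++}\rangle
=\frac1{4G}\int dy\,dx^+\,(1+\partial_+w)\,(-\theta)\,.
\label{ray}
\ee
This is the focusing argument of Ref.~\cite{BCFM1}, and it holds in any dimension. With the weight~\eqref{universal}, it becomes
\be
\frac{\Delta A}{4G}-\Delta S=\frac1{2G}\int dy\int_a^bdx^+\,\frac{b-x^+}{b-a}\,(-\theta)\,.
\label{deficit}
\ee
On a light-sheet $\theta\le0$, so the right side is nonnegative. This is the Bousso bound. Moving the final cut, we find
\be
\frac{\delta}{\delta b(y)}\left(\frac{\Delta A}{4G}-\Delta S\right)=\frac1{2G}\int_a^bdx^+\,\frac{x^+-a}{(b-a)^2}\,(-\theta)\ge0\,,
\ee
which is monotonicity. We have not assumed any energy condition.

Finally, let $A(x)$ be the area of the cut $x^+=a+xL$, and let $\bar A=\int_0^1A(x)\,dx$. The double integral in Eq.~\eqref{deficit} equals $-\int_0^1(1-x)A'(x)\,dx=A_i-\bar A$, which proves Eq.~\eqref{exact}. So pointwise non-expansion is more than the bound needs. It holds if and only if the average area does not exceed the initial area.

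\section{Holographic Computation of $\Delta S$ for Rippled Slabs}
\label{sec-ripple}

One might hope that the bound holds for every sequence of slabs, even though the entropy varies from one sequence to another. In this section we show that it does not. We work in any $d\ge3$, in a theory with a classical Einstein gravity dual, and we use the holographic entropy formula~\cite{RT,HRT}.

Let $y$ be one of the transverse coordinates. We place the edges at
\be
x^+=0\,,\quad x^-=\epsilon\,h\cos\frac{ky}{\sqrt\epsilon}\qquad\text{and}\qquad x^+=1\,,\quad x^-=-\epsilon\,.
\label{edges}
\ee
Here $0<h<1$ can be as small as we like, and $k$ will be large. Both are held fixed as $\epsilon\to0$. The domain of dependence lies between those of the flat slabs of thickness $(1-h)\epsilon$ and $(1+h)\epsilon$. The rippled and flat families therefore have the same limiting operator algebra and the same limiting relative entropy.

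We apply the rescaling~\eqref{zoom} together with $z\to\sqrt\epsilon\,z$. The edges become independent of $\epsilon$. As in Ref.~\cite{BCFM2}, the bulk metric of a fixed state becomes
\be
ds^2=\frac{dz^2+d\vec y^{\,2}-dx^+dx^-+\epsilon^{\frac{d-2}2}z^d\,t_{++}(dx^+)^2+\cdots}{z^2}\,,\qquad
t_{++}=\frac{16\pi G_b}{d}\langle T_{++}\rangle\,,
\label{metric}
\ee
where $G_b$ is the bulk Newton constant and the omitted terms are of higher order in $\epsilon$. A unit of physical transverse area has rescaled area $\epsilon^{-(d-2)/2}$. Hence the limit of $\Delta S$ is given exactly by the first-order variation of the area of the vacuum surface.

Write that surface as $x^+=U(z,y)$, $x^-=V(z,y)$. Let $\gamma_{ab}$ be the metric induced on it by the flat metric $dz^2+d\vec y^{\,2}-dx^+dx^-$. Its determinant is
\be
\gamma=1-U_zV_z-U_yV_y-\tfrac14(U_zV_y-U_yV_z)^2\,,
\label{det}
\ee
and the area is $\int z^{1-d}\sqrt\gamma$. Varying the area gives Eq.~\eqref{flat}, with $g$ replaced by
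\be
w(x)=\frac1d\Big\langle\int dz\,\sqrt\gamma\;z\,\delta(U-x)\,|\nabla U|^2\Big\rangle_y\,.
\label{w}
\ee
Here $\nabla$ and the norm refer to $\gamma_{ab}$, and $\langle\cdot\rangle_y$ is the mean over one period.

The extremal surface equations include
\be
\nabla\cdot(z^{1-d}\nabla U)=0\,,\qquad \nabla^2z=(d-1)\,\frac{|\nabla z|^2-1}{z}\,.
\ee
Multiply Eq.~\eqref{w} by the derivative of a test function $\chi(x)$, integrate over $x$, and use $\chi'(U)\nabla U=\nabla\chi(U)$. An integration by parts with the first equation gives
\be
w'(x)=\Big\langle\int dz\,\sqrt\gamma\,\delta(U-x)\,\nabla z\cdot\nabla U\Big\rangle_y\,.
\label{w1}
\ee
A second integration by parts replaces $\nabla z\cdot\nabla U$ by $\nabla^2z$. Since $|\nabla z|^2=(1-U_yV_y)/\gamma$, near the rippled edge we obtain
\be
w''(x)=(d-1)\left\langle\frac{1}{z\sqrt\gamma}\left[V_z+\frac{(U_zV_y-U_yV_z)^2}{4U_z}\right]_{U=x}\right\rangle_y.
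\label{w2}
\ee
At that edge, $U$ vanishes like $z^d$ and $\gamma\to1$. Eqs.~\eqref{w} and \eqref{w1} then give the Rindler values $w(0)=0$ and $w'(0)=1$. We will show that $w''>0$ in an interval next to the edge.

\subsubsection*{The surface near the edge}

Without the ripple, $U=-V=\alpha z^d+O(z^{3d-2})$, where $\alpha>0$ depends only on $d$. We magnify the region $z\sim1/k$ with the isometry
\be
(z,y)_{\rm new}=k\,(z,y)\,,\qquad U_{\rm new}=\frac{k^d}{\alpha}\,U\,,\qquad V_{\rm new}=\alpha k^{2-d}\,V\,.
\label{magnify}
\ee
It multiplies $x$ and $w$ by the same factor. In the new coordinates, the unperturbed surface starts as $U=z^d$, $V=-\beta z^d$, and the rippled edge is $U=0$, $V=\eta\cos y$, where
\be
\eta=\alpha h\,k^{2-d}\,,\qquad \beta=\alpha^2k^{2-2d}=\frac{\eta^2}{(hk)^2}\,.
\ee
At fixed $h$ and large $k$, both $\eta$ and $\beta/\eta^2$ are small. The ripple is then a small perturbation, but its second-order effect is larger than the effect of the other edge.

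Expanding Eq.~\eqref{det} in $V$ gives
\be
\sqrt\gamma=1-\tfrac12\,\partial U\cdot\partial V-\tfrac18(\partial U)^2(\partial V)^2+O(V^3)\,,
\ee
with Euclidean products in the $(z,y)$ plane. To the order we need, the equations of motion are
\be
\partial\cdot\Big[z^{1-d}\big(\partial V+\tfrac12(\partial V)^2\,\partial U\big)\Big]=0\,,\qquad
\partial\cdot\Big[z^{1-d}\big(\partial U+\tfrac12(\partial U)^2\,\partial V\big)\Big]=0\,.
\label{eom}
\ee
We set
\be
U=z^d+\eta\,u(z)\cos y+O(\eta^2)\,,\qquad V=\eta\,\psi(z)\cos y+\eta^2v(z)-\beta z^d+\cdots\,.
\ee
A term $\eta^2\cos2y$ in $V$ drops out of the average in Eq.~\eqref{w2}, so we have omitted it. With $\mathcal L=\partial_z^2-(d-1)z^{-1}\partial_z-1$, Eq.~\eqref{eom} becomes
\be
\mathcal L\psi=0\,,\qquad \mathcal Lu=-d^2(d-1)\,z^{2d-3}\psi'\,,\qquad v'=-\frac d4\,z^{d-1}\big(\psi^2+\psi'^2\big)\,.
\label{odes}
\ee
In the last equation, the constant of integration has been absorbed into $\beta$. The boundary conditions are $\psi(0)=1$ and $u(0)=0$, with decay at large $z$. Hence
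\be
\psi=N z^{d/2}K_{d/2}(z)\,,\qquad N=\frac{2^{1-d/2}}{\Gamma(d/2)}\,,
\ee
which is the familiar profile for a cut of a null plane~\cite{CTT2}.

Let us check that this solution joins the rest of the surface. The modes that depend on $y$ decay like $e^{-z}$ times a power, and the turning point is at $z\sim k$. The $y$-averages of the two equations of motion are conservation laws. Beyond the rippled layer, the surface is therefore the flat-slab solution with the same two conserved fluxes, translated by $O(\eta^2)$ in $U$ and $V$. Undoing Eq.~\eqref{magnify}, these translations are at most $O(k^{2-d})$. They are compensated by relative changes of the same order in $\alpha$ and $\beta$, which do not affect what follows. The surface stays close to the flat-slab surface, and it still has less area than the disconnected one.

We now evaluate Eq.~\eqref{w2} at $x=z^d$. The level set $U=x$ is displaced from $z$ by $-\eta\,u\cos y/(dz^{d-1})$. Odd orders in $\eta$ average to zero. At order $\eta^2$, the average has four terms:
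\be
-\frac{u}{2dz^{d-1}}\Big(\frac{\psi'}z\Big)'+\frac{v'}{z}+\frac d8z^{d-2}\psi^2+\frac d4z^{d-2}\psi'^2\,.
\ee
They come, in order, from the displacement of the level set, from $v$, from the second term in the bracket, and from $1/\sqrt\gamma$. Substituting $v'$, we find
\be
w''=(d-1)\,\eta^2\,\Phi(z)+O(\eta^4)+O(\beta)\,,\qquad
\Phi=-\frac{u}{2dz^{d-1}}\Big(\frac{\psi'}z\Big)'-\frac d8\,z^{d-2}\psi^2\,.
\label{Phi}
\ee
On a fixed range of $z$, both error terms are $O(\eta^2/k^2)$.

\subsubsection*{The case of $d=3$}

Here Eq.~\eqref{odes} has the elementary solution
\be
\psi=(1+z)\,e^{-z}\,,\qquad u=-\tfrac34\big(5z^3+5z^4+3z^5\big)e^{-z}\,.
\label{d3}
\ee
This gives $\Phi=\frac18(2z-z^2)e^{-2z}$. Integrating with $dx=3z^2dz$, we obtain
\be
w'=1+\frac38\,\eta^2z^4e^{-2z}+O(\eta^2/k^2)\,.
\label{slope}
\ee
The slope exceeds one throughout the rippled layer.

\subsubsection*{The case of $d>3$}

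Near the boundary, $u=-u_0z^d+\cdots$. We multiply the equation for $u$ by $z^{1-d}\psi$ and integrate. The left side reduces to the boundary term $d\,u_0$. After one integration by parts on the right, we find
\be
u_0=\frac{d(d-1)(d-2)}2\int_0^\infty dz\,z^{d-3}\psi^2>0\,.
\ee
Since $(\psi'/z)'=Nz^{d/2-1}K_{d/2-2}(z)$, the first term of $\Phi$ behaves at small $z$ as
\be
\frac{Nu_0}{2d}\,z^{d/2}K_{d/2-2}(z)\,.
\ee
This is a positive multiple of $z^2\log(1/z)$ for $d=4$, and of $z^2$ for $d>4$. In both cases it dominates the second term, which is $O(z^{d-2})$. Hence $\Phi>0$ on an interval $0<z<z_0$ that does not depend on $k$.

\subsubsection*{Violation of the bound}

Integrating Eq.~\eqref{Phi} twice, we conclude that for every $d\ge3$, every $h$, and sufficiently large $k$, there is an interval on which
\be
w(x)>x\,.
\label{excess}
\ee
Take a state with $\langle T_{++}\rangle\ge0$ supported in this interval. An example is the AdS plane wave $h_{++}=z^dt_{++}(x^+)$, which solves the bulk equations for any profile. Consider the light-sheet that starts at $x^+=1$ with zero expansion and ends at $x^+=0$. It is nowhere expanding, and per unit transverse area $\Delta A/4G=2\pi\int dx\,x\langle T_{++}\rangle$. Therefore
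\be
\Delta S-\frac{\Delta A}{4G}=2\pi\int_0^1dx\,\big(w(x)-x\big)\langle T_{++}\rangle>0\,.
\label{violation}
\ee
The excess is a small fraction of $\Delta S$, but it is independent of $\epsilon$ and $G$. The reflection $x^\pm\to-x^\pm$ gives a future-directed example.

\section{Flat Slabs in Gauss-Bonnet Gravity}
\label{sec-gb}

We now return to flat slabs, for which the concavity question was posed. For $d\ge4$, consider the bulk Lagrangian
\be
R+\frac{d(d-1)}{L_0^2}+\frac{\lambda L_0^2}{(d-2)(d-3)}\big(R_{abcd}R^{abcd}-4R_{ab}R^{ab}+R^2\big)\,.
\ee
The coupling $\lambda$ labels the field theory. The light-sheet is still focused by Einstein gravity in $d$ dimensions.\footnote{This differs from Ref.~\cite{FKM}, where the Gauss-Bonnet term acts in the spacetime that contains the light-sheet.} We set the AdS radius to one and define
\be
c=2\lambda L_0^2=1-\sqrt{1-4\lambda}\,.
\ee
We take $-\frac12<c<1$, that is, $-\frac5{16}<\lambda<\frac14$.

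We need two known results. The stress tensor is $\langle T_{++}\rangle=d(1-c)\,t_{++}/16\pi G_b$~\cite{Buchel}. The entropy is the extremum of
\be
\frac1{4G_b}\int dA\,\Big[1+\frac{c\,\mathcal R}{(d-2)(d-3)}\Big]
\ee
plus a boundary term, where $\mathcal R$ is the intrinsic curvature of the bulk surface~\cite{HMS,BKP}.

Parametrize the surface by $x=x^+$. In the geometry~\eqref{metric}, its metric is $(n^2dx^2+d\vec y^{\,2})/z^2$, with
\be
n^2=\dot z^2-\dot V+\epsilon^{\frac{d-2}2}z^dt_{++}\,.
\ee
For a metric $dl^2+B(l)^2d\vec y^{\,2}$, the density $B^{d-2}\mathcal R$ equals $(d-2)(d-3)B^{d-4}(dB/dl)^2$ plus a total derivative, which the boundary term removes. The entropy per unit rescaled area is then
\be
\frac1{4G_b}\int dx\;z^{1-d}\Big(n+c\,\frac{\dot z^2}{n}\Big)\,.
\label{gbaction}
\ee
Since $V$ is cyclic, the quantity $p=z^{1-d}n^{-1}(1-c\dot z^2/n^2)$ is constant. The vacuum surface has $V=-x$. Writing $\dot z=\cot\vartheta$, so that $n=1/\sin\vartheta$, we recover the known strip solution~\cite{MS} in the form
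\be
p\,z^{d-1}=\sin\vartheta\,(1-c\cos^2\vartheta)\,.
\label{gbsol}
\ee
Differentiating gives
\be
\dot\vartheta=\frac{(d-1)\,p\,z^{d-2}}{\sin\vartheta\,(1-c+3c\sin^2\vartheta)}>0\,,
\ee
so $\vartheta$ increases from $0$ to $\pi$ across the slab.

The variation of Eq.~\eqref{gbaction} with respect to $t_{++}$ gives $\Delta S=(p/8G_b)\int d^{d-2}y\,dx\,z^dt_{++}$. Therefore
\be
g=\frac{p\,z^d}{d(1-c)}\,,\qquad g'=\frac{\cos\vartheta\,(1-c\cos^2\vartheta)}{1-c}\,.
\label{gbg}
\ee
Note that $g'(0)=1$ for every $c$, which checks the normalization. At $c=0$ this is the function of Ref.~\cite{BCFM2}. One more derivative gives
\be
g''=-\frac{\dot\vartheta\,\sin\vartheta}{1-c}\,\big(1-3c\cos^2\vartheta\big)\,.
\ee

For $c\le\frac13$, $g$ is concave. Then $|g'|\le1$, and the factor $1+g'$ in Eq.~\eqref{ray} grows at each point when the final cut is advanced. The bound and monotonicity both hold. For $c>\frac13$, $g$ is convex near the endpoints. Then $g(x)>x$ at small $x$, and the state used in Eq.~\eqref{violation} violates the bound. Thus concavity, monotonicity and the Bousso bound are each equivalent to
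\be
\lambda\le\frac5{36}\,.
\label{threshold}
\ee

Positivity of the energy flux places the upper limit~\cite{Buchel}
\be
\lambda\le\frac{(d-2)(d-3)(d^2-d+6)}{4(d^2-3d+6)^2}\,,
\ee
which is $\frac9{100}$, $\frac{39}{256}$ and $\frac3{16}$ for $d=4,5,6$. The first value satisfies Eq.~\eqref{threshold}, and the other two do not. At $d=6$ and $\lambda=\frac3{16}$, the largest slope is $4\sqrt6/9\approx1.09$.

A finite Gauss-Bonnet coupling is not causal unless higher-spin fields are added~\cite{CEMZ}. So this is a counterexample to concavity within a standard holographic model, and not within a known microscopic theory. No such qualification applies to Sec.~\ref{sec-ripple}.

\section{Why Does Strong Subadditivity Not Bound the Weight?}
\label{sec-why}

The last two sections contradict the general argument for $|g'|\le1$ in Sec.~3 of Ref.~\cite{BCFM2}. That argument starts from a correct consequence of strong subadditivity. For regions $X\subset Y$,
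\be
\Delta K_Y-\Delta K_X\ge\Delta K_{Y^c}-\Delta K_{X^c}\,.
\label{nested}
\ee
It then considers a highly boosted excitation that crosses the slab $X$. The right side is dropped, on the grounds that the state outside the slab looks like the vacuum. With $Y$ a Rindler wedge, this gives $g(x)\le x$.

Nothing in this reasoning requires the slab to be flat. The rippled slab lies inside the wedge with edge at $x^+=0$, $x^-=\epsilon h$. We would conclude that $w(x)\le x$, in conflict with Eq.~\eqref{excess}.

The step that fails is the neglect of $\Delta K_{X^c}$. For a pure state, positivity of the relative entropy gives
\be
\Delta K_{X^c}\ge\Delta S_{X^c}=\Delta S_X\,,
\ee
and in the null limit $\Delta S_X=\Delta K_X$. The term that was dropped is thus at least as large as the term that was kept, for any boost.

This is a matter of the order of limits. At fixed $\epsilon$, an excitation can be placed inside the domain of dependence of the slab, where the exterior cannot detect it. But then $\Delta S_X=0$, and Eq.~\eqref{flat} does not describe it. Eq.~\eqref{flat} applies when $\epsilon\to0$ in a fixed state. In that limit it is the slab that cannot detect the excitation.

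The derivation of Eq.~\eqref{flat} itself is not affected. Neither is the free-field proof~\cite{BCFM1}, nor the bound for flat slabs in Einstein holography, where $g$ is known explicitly.

\section{Conclusions}
\label{sec-conclusions}

\paragraph{Summary.}

In an interacting theory, the entropy of a light-sheet depends on the spacelike slabs used to define it. In three dimensions, conformal symmetry and transverse locality determine this dependence for slabs that follow a smooth null surface. Pleated slabs give the weight $x(1-x)$, which is also the weight of the modular Hamiltonian for free fields and for $d=2$. With this definition, and under assumptions (i)--(iii), $\Delta S=(2\bar A-A_i-A_f)/4G$. The Bousso bound and its monotonicity then hold between arbitrary smooth cuts.

We also found two ways in which the bound can fail. Rippled slabs violate it in every theory with a classical Einstein gravity dual in $d\ge3$. Flat slabs violate it in Gauss-Bonnet holography when $\lambda>5/36$, and they obey its monotonic form otherwise.

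\paragraph{Discussion and open problems.}

The main open problem is a general proof for $d>3$. Our construction does not extend directly. Light cones with an apex on one cut and a base on the other can fill at most a fraction $x^{d-2}+(1-x)^{d-2}$ of the cross-section at $x$. This equals one only for $d=3$. The remaining bundles have shear, and no conformal transformation relates them to a flat slab.

It also remains open whether the flat-slab weight is concave in every microscopic conformal field theory. Sec.~\ref{sec-gb} shows that a proof would need some property that Gauss-Bonnet holography lacks. The energy-flux bounds on the stress tensor three-point function are not enough.

Finally, we treated the ripple only where it is a small perturbation of the bulk surface. By Eq.~\eqref{ray}, any weight obeys $\Delta S\le\sup|w'|\,\Delta A/4G$. It would be useful to know whether $\sup|w'|$ is bounded over all edge shapes. If so, a Bousso bound with a larger coefficient would hold independently of the slabs.

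\appendix

\section{A Check of the Rippled Solution}
\label{app}

In this appendix, we check Eq.~\eqref{slope} without using Eq.~\eqref{w2}. We set $d=3$ and neglect $\beta$. Eq.~\eqref{slope} predicts that beyond the rippled layer
\be
w-x=\frac98\,\eta^2\int_0^\infty dz\,z^6e^{-2z}=\frac{405}{64}\,\eta^2\,.
\label{offset}
\ee

Let $\eta^2u_2(z)$ be the mean of the second-order term in $U$, with $u_2(0)=0$. At large $z$ the surface is $U=z^3+\eta^2u_2(\infty)$, with $V$ constant. There Eq.~\eqref{w} gives $w=z^3$, so $w-x=-\eta^2u_2(\infty)$.

The function $u_2$ follows from the conserved flux conjugate to $V$,
\be
z^{-2}\Big\langle\frac{U_z-\frac12U_y(U_zV_y-U_yV_z)}{\sqrt\gamma}\Big\rangle_y=3\,.
\ee
Through second order, the quantity being averaged is $U_z+\frac12U_z^2V_z+\frac18U_z^3(V_y^2+3V_z^2)$. Using Eqs.~\eqref{odes} and \eqref{d3}, we find
\begin{align}
u_2'&=-\frac32z^2u'\psi'+\frac{27}{16}z^6\big(\psi^2-\psi'^2\big)\nonumber\\
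&=\Big[-\frac98\big(15z^5+15z^6+10z^7-3z^8\big)+\frac{27}{16}\big(z^6+2z^7\big)\Big]e^{-2z}\,.
\end{align}
The integral is $u_2(\infty)=-\frac{5265}{64}+\frac{4860}{64}=-\frac{405}{64}$, in agreement with Eq.~\eqref{offset}.

\begin{thebibliography}{99}

\bibitem{CEB} R.~Bousso, ``A covariant entropy conjecture,'' arXiv:hep-th/9905177.

\bibitem{FMW} E.~E.~Flanagan, D.~Marolf and R.~M.~Wald, ``Proof of classical versions of the Bousso entropy bound and of the generalized second law,'' arXiv:hep-th/9908070.

\bibitem{BCFM1} R.~Bousso, H.~Casini, Z.~Fisher and J.~Maldacena, ``Proof of a quantum Bousso bound,'' arXiv:1404.5635.

\bibitem{BCFM2} R.~Bousso, H.~Casini, Z.~Fisher and J.~Maldacena, ``Entropy on a null surface for interacting quantum field theories and the Bousso bound,'' arXiv:1406.4545.

\bibitem{CTT} H.~Casini, E.~Test\'e and G.~Torroba, ``Modular Hamiltonians on the null plane and the Markov property of the vacuum state,'' arXiv:1703.10656.

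\bibitem{BFKW} S.~Balakrishnan, T.~Faulkner, Z.~U.~Khandker and H.~Wang, ``A general proof of the quantum null energy condition,'' arXiv:1706.09432.

\bibitem{CF} F.~Ceyhan and T.~Faulkner, ``Recovering the QNEC from the ANEC,'' arXiv:1812.04683.

\bibitem{Faulkner} T.~Faulkner, ``Proof of the QNEC, without assumptions and under a weight,'' arXiv:2611.11920.

\bibitem{ST} A.~Strominger and D.~Thompson, ``A quantum Bousso bound,'' arXiv:hep-th/0303067.

\bibitem{QFC} R.~Bousso, Z.~Fisher, S.~Leichenauer and A.~C.~Wall, ``A quantum focussing conjecture,'' arXiv:1506.02669.

\bibitem{Asymptotic} R.~Bousso, ``Asymptotic entropy bounds,'' arXiv:1606.02297.

\bibitem{FR} J.~R.~Fliss and A.~Rolph, ``Curious QNEIs from QNEC: new bounds on null energy in quantum field theory,'' arXiv:2510.26247.

\bibitem{KRS} P.~Kravchuk, A.~Radcliffe and R.~Sinha, ``Effective theory for fusion of conformal defects,'' arXiv:2406.04561.

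\bibitem{HM} D.~M.~Hofman and J.~Maldacena, ``Conformal collider physics: energy and charge correlations,'' arXiv:0803.1467.

\bibitem{Ball} J.~M.~Ball, ``Convexity conditions and existence theorems in nonlinear elasticity,'' Arch.\ Rational Mech.\ Anal.\ {\bf 63} (1977) 337.

\bibitem{RT} S.~Ryu and T.~Takayanagi, ``Holographic derivation of entanglement entropy from AdS/CFT,'' arXiv:hep-th/0603001.

\bibitem{HRT} V.~E.~Hubeny, M.~Rangamani and T.~Takayanagi, ``A covariant holographic entanglement entropy proposal,'' arXiv:0705.0016.

\bibitem{CTT2} H.~Casini, E.~Test\'e and G.~Torroba, ``All the entropies on the light-cone,'' arXiv:1802.04278.

\bibitem{FKM} Z.~Fu, J.~Koeller and D.~Marolf, ``Violating the quantum focusing conjecture and quantum covariant entropy bound in $d\ge5$ dimensions,'' arXiv:1705.03161.

\bibitem{Buchel} A.~Buchel, J.~Escobedo, R.~C.~Myers, M.~F.~Paulos, A.~Sinha and M.~Smolkin, ``Holographic GB gravity in arbitrary dimensions,'' arXiv:0911.4257.

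\bibitem{HMS} L.-Y.~Hung, R.~C.~Myers and M.~Smolkin, ``On holographic entanglement entropy and higher curvature gravity,'' arXiv:1101.5813.

\bibitem{BKP} J.~de~Boer, M.~Kulaxizi and A.~Parnachev, ``Holographic entanglement entropy in Lovelock gravities,'' arXiv:1101.5781.

\bibitem{MS} R.~C.~Myers and A.~Singh, ``Comments on holographic entanglement entropy and RG flows,'' arXiv:1202.2068.

\bibitem{CEMZ} X.~O.~Camanho, J.~D.~Edelstein, J.~Maldacena and A.~Zhiboedov, ``Causality constraints on corrections to the graviton three-point coupling,'' arXiv:1407.5597.

\end{thebibliography}

\end{document}
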